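\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathscr{H}}

\title{When Can a Planner Make Social Learning Efficient?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize when a planner who controls social information and offers transfers can keep the expected number of mistakes in sequential social learning finite. A single series test gives the answer for every signal distribution without perfectly revealing signals and every nondecreasing cap on transfers. With a finite budget, efficiency is attainable if and only if, for each tail of the distribution of private beliefs, the least concave majorant has an integrable reciprocal. Disclosure alone then suffices. This proves a conjecture of Brandl, Huang, and Jain. It also answers a question of Rosenberg and Vieille: for some signals, withholding information does restore efficiency. For symmetric signals, the partial sums of the series give the least attainable number of mistakes at every horizon, up to a constant factor. For regular tails with exponent $\alpha\geq1$, efficiency requires the budget up to time $t$ to outgrow $(\log t)^{1+\alpha}$, and this exponent is sharp.
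\end{abstract}

\maketitle

\section{Introduction}

People who learn from the choices of others have no reason to make their own choices informative. A society can therefore reach the truth and still make very many mistakes on the way. A platform or a regulator may respond by filtering what people see of past choices, or by paying them to go against the crowd. When do these remedies work, and how heavily must they be used?

We study these questions in the sequential model of \citet{Bane92} and \citet{BHW92}, with the planner introduced by \citet{BHJ26}. Learning is \emph{efficient} if the expected number of incorrect actions is finite. Let $F$ be the distribution of private beliefs, and suppose for this introduction that it is symmetric. \citet{RV19} show that, without intervention, efficiency is equivalent to $\int_0^1 dx/F(x)<\infty$. They ask whether other forms of feedback can do better. \citet{BHJ26} prove an impossibility theorem for distributions with $F(x)=\Theta(x^\alpha)$ and $\alpha\geq1$: efficiency requires offers that come arbitrarily close to the whole payoff from a correct action, and hence an infinite budget. They conjecture that the same holds for all thinner tails, a class that includes Gaussian signals.

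We replace this impossibility theorem with a necessary and sufficient condition. Theorem~\ref{thm:path} gives a series that must converge along almost every path of an efficient intervention. It requires no tail regularity, symmetry, or continuity, and it allows payments that depend on the state and on the actions of other agents. Theorem~\ref{thm:test} shows that the same series decides whether efficiency can be achieved under a given schedule of caps on transfers.

For a finite budget, the condition becomes
\[
\int_0^1\frac{dx}{\widehat F(x)}<\infty,
\]
where $\widehat F$ is the least concave majorant of $F$. When it holds, no transfers are needed (Corollary~\ref{cor:budget}). The conjecture follows at once. The condition is strictly weaker than that of Rosenberg and Vieille, so there are signals for which disclosure alone turns inefficient learning into efficient learning (Corollary~\ref{cor:example}).

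Two further results are quantitative. The partial sums of the series give the order of the least attainable number of mistakes among the first $T$ agents (Theorem~\ref{thm:rate}). For the regular tails of Brandl, Huang, and Jain, we find exactly how fast offers and budgets must grow (Theorem~\ref{thm:regular}). By time $t$, the largest offer must be within $o((\log t)^{-\alpha})$ of the payoff from a correct action, and the budget must have outgrown $(\log t)^{1+\alpha}$. Neither exponent can be raised.

One mechanism drives all of these results. For mistakes to be summable, the planner's log-likelihood ratio must keep pace with $\log t$. He therefore needs about one more unit of evidence whenever the population doubles. Each unit has a price, paid in mistakes, which is the value of a static problem. Efficiency is attainable exactly when these prices have a finite sum.

\subsection*{Related Literature}
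The closest paper is \citet{BHJ26}. We use their model, their distinction between budget and expenditure, and their idea of charging the growth of the planner's belief to agents' mistakes. Their proof bounds the expected absolute change in the log-likelihood ratio, which is where tail regularity enters. We count only movements toward the truth, and weight each one by its price. The speed of learning without a planner is studied by \citet{HMT18} and \citet{RV19}, building on \citet{SS00}. \citet{ABMPT25} obtain efficiency through misspecified beliefs, and \citet{SST21} study optimal contrarian behavior under discounting.

Our construction combines familiar ingredients. Setting some agents aside to generate information goes back to \citet{Sgroi02}. With binary signals, \citet{PRSS20} show that when agents occasionally act on their signals alone, the best mistake probability is of order $1/t$. Making exploration incentive compatible by pooling histories is central to \citet{KMP14} and \citet{CH18}, and concavification is standard in information design \citep{KG11}. We control the planner's error through a fractional moment of the likelihood ratio, as do \citet{PRSS20} and \citet{BHJ26}. Finally, \citet{KL26} study disclosure when agents have heterogeneous tastes and learn from outcomes. Their notion of efficiency concerns limit behavior rather than the total number of mistakes.

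\section{Model}

\subsection{Setup}
The state $\theta\in\{h,\ell\}$ has a uniform prior. Agents $t=1,2,\ldots$ move in turn. Agent $t$ picks $a_t\in\{h,\ell\}$ and earns $1$ if $a_t=\theta$ and $0$ otherwise. We identify her signal with her private belief $q_t$ that the state is $h$. Given $\theta$, private beliefs are i.i.d.\ with CDF $F_\theta$. Let $F=(F_h+F_\ell)/2$, and write $\PP_\theta$ and $\EE_\theta$ for probability and expectation given the state.

Our only standing assumptions on signals are that they are informative and never conclusive: $\PP[q_t=1/2]<1$, and $0<q_t<1$ almost surely. Bayes' rule gives $dF_h=2q\,dF$ and $dF_\ell=2(1-q)\,dF$. Consequently,
\begin{equation}\label{eq:basic}
F_h\leq F\leq F_\ell\leq2F,\qquad F_h(c)\leq 2c,\qquad F_h(c)\leq\frac{c}{1-c}F_\ell(c),
\end{equation}
and
\[
\kappa:=\min\{\PP_h[q_t<1/2],\ \PP_\ell[q_t>1/2]\}>0.
\]

\subsubsection*{Tails}
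Let $G_h(x)=\PP[q_t\leq x]=F(x)$ and $G_\ell(x)=\PP[q_t\geq1-x]$. Thus $G_\theta$ measures how often a signal speaks strongly against $\theta$. Let $\widehat G_\theta$ be the least concave majorant of $G_\theta$ on $[0,1]$, and set
\[
I_\theta(T)=\int_{1/(T+1)}^1\frac{dx}{\widehat G_\theta(x)},\qquad
I_\theta(\infty)=\int_0^1\frac{dx}{\widehat G_\theta(x)}.
\]
To \emph{relabel} is to exchange $h$ with $\ell$ and replace $q_t$ by $1-q_t$. Signals are \emph{symmetric} if relabeling leaves their distribution unchanged. They are \emph{tail-regular with exponent $\alpha$} if, in addition, $F(x)=\Theta(x^\alpha)$ as $x\to0$.

\subsubsection*{Efficiency Criterion}
Let $M_T=\sum_{t\leq T}\PP[a_t\neq\theta]$. Learning is \emph{efficient} if $M_\infty<\infty$.

\subsection{Planner's Intervention}
The planner's information $\HH_t$ at time $t$ consists of past actions and past messages. He commits to a commonly known rule that draws a message $m_t$ given $\HH_t$. Agent $t$ sees only $t$, $m_t$, and $q_t$. The planner's belief and the agent's social belief are
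\[
\pi_t=\PP[\theta=h\mid\HH_t],\qquad \nu_t=\PP[\theta=h\mid m_t]=\EE[\pi_t\mid m_t].
\]
Both lie in $(0,1)$ almost surely, since finitely many signals never reveal the state. \emph{Full disclosure} means $\nu_t=\pi_t$.

The message includes an offer of a nonnegative payment. The payment may depend on the state, on the messages, and on the actions of all agents, including later ones. Payments are settled after play and convey no information. Let $\tau_t^\theta$ be agent $t$'s expected payment from action $h$ minus that from action $\ell$, given $m_t$ and $\theta$. If payments depend on later actions, these expectations are taken in a fixed equilibrium. Because signals are conditionally independent, conditioning also on $q_t$ does not change them. The \emph{size} of the offer and the largest size so far are
\[
\sigma_t=\max\{|\tau_t^h|,|\tau_t^\ell|\},\qquad \sigma_t^*=\max_{i\leq t}\sigma_i.
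\]
An offer is \emph{simple} if it pays a fixed amount for one of the two actions. Its size is then that amount. \citet{BHJ26} consider simple offers of size less than one, and we likewise assume $\sigma_t<1$.

The \emph{budget} up to time $T$ is $B_T=\sum_{t\leq T}\EE[\sigma_t]$, and it is \emph{finite} if $B_\infty<\infty$. \emph{Expenditure} is the expected sum of the payments actually made. A \emph{cap schedule} is a deterministic nondecreasing sequence $\bar\sigma_t\in[0,1)$. An intervention \emph{respects} it if $\sigma_t\leq\bar\sigma_t$ almost surely for every $t$.

\subsection{Agents' Decisions Under Intervention}
Agent $t$ strictly prefers $h$ when $q_t\nu_t(1+\tau_t^h)>(1-q_t)(1-\nu_t)(1-\tau_t^\ell)$, that is, when $q_t$ exceeds
\begin{equation}\label{eq:cutoff}
c_t=\frac{(1-\nu_t)(1-\tau_t^\ell)}{\nu_t(1+\tau_t^h)+(1-\nu_t)(1-\tau_t^\ell)}\leq\frac{2(1-\nu_t)}{1-\sigma_t}.
\end{equation}
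Ties are broken by an arbitrary fixed rule: when $q_t=c_t$, she picks $\ell$ with a probability $\lambda_t$ that may depend on $m_t$. Her probability of choosing $\ell$ in state $\theta$ is
\begin{equation}\label{eq:u}
u_t^\theta:=\PP_\theta[a_t=\ell\mid\HH_t,m_t]=\lambda_tF_\theta(c_t)+(1-\lambda_t)F_\theta(c_t-).
\end{equation}

\section{A Benchmark}

We first consider a static problem. A planner is nearly sure that the state is $h$ and wants to check this by having an agent use a low cutoff $c$. If he is wrong, she contradicts him with probability $F_\ell(c)$. This is the evidence he obtains.

The check has three costs. If he is right, the agent errs with probability $F_h(c)$. Next, if her subsidy is at most $1-\delta$, then by \eqref{eq:cutoff} she adopts the cutoff only if her social information is itself wrong with probability at least $\delta c/2$. Finally, the check uses up an agent, for which we charge $\eps$. For $\delta,\eps\in(0,1]$, we therefore define the \emph{price of evidence} for $h$ as
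\begin{equation}\label{eq:price}
\Gamma_h(\delta,\eps)=\inf_{c\in[0,1]:\,F_\ell(c)>0}\ \frac{F_h(c)+\delta c+\eps}{F_\ell(c)}.
\end{equation}
Define $\Gamma_\ell$ by relabeling. Both prices are nondecreasing in each argument, and $\eps\leq\Gamma_\theta(\delta,\eps)\leq3$. For fixed $\delta$, they are governed by the concave majorants.

\begin{lemma}\label{lem:price}
For each state $\theta$, all $\delta,\eps\in(0,1]$, and all $T$,
\[
\frac{\delta\eps}{2\widehat G_\theta(\eps)}\leq\Gamma_\theta(\delta,\eps)\leq\frac{4\eps}{\widehat G_\theta(\eps)},
\qquad
\frac\delta2\,I_\theta(T)\leq\sum_{t\leq T}\frac{\Gamma_\theta(\delta,1/t)}{t}\leq8I_\theta(T).
\]
\end{lemma}

\section{Results}

Our main result restricts the offers along almost every path of an efficient intervention.

\begin{theorem}\label{thm:path}
For every signal distribution and every intervention, either learning is inefficient or, for each state $\theta$,
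\[
\sum_{t\geq1}\frac1t\,\Gamma_\theta\Big(1-\sigma_t^*,\frac1t\Big)<\infty\qquad\PP_\theta\text{-almost surely}.
\]
\end{theorem}

This restriction is the only obstacle to efficiency. Given a cap schedule, let
\[
S_T=\sum_{t\leq T}\frac1t\Big[\Gamma_h\Big(1-\bar\sigma_t,\frac1t\Big)+\Gamma_\ell\Big(1-\bar\sigma_t,\frac1t\Big)\Big].
\]

\begin{theorem}\label{thm:test}
Fix a signal distribution and a cap schedule. Some intervention that respects the caps makes learning efficient if and only if $S_\infty<\infty$. In that case, efficiency can be achieved with simple offers and arbitrarily small expenditure.
\end{theorem}

\subsection*{Finite Budgets}
Lemma~\ref{lem:price} turns these theorems into an integral test.

\begin{corollary}\label{cor:budget}
For every signal distribution, the following are equivalent:
\begin{enumerate}[(i)]
\item Some intervention with a finite budget makes learning efficient.
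\item Some disclosure policy makes learning efficient without transfers.
\item $I_h(\infty)<\infty$ and $I_\ell(\infty)<\infty$.
\end{enumerate}
Moreover, if $I_\theta(\infty)=\infty$ and learning is efficient, then $\limsup_t\sigma_t=1$ holds $\PP_\theta$-almost surely.
\end{corollary}

If both tails are $O(x)$, then so are their concave majorants, and both integrals diverge. The last assertion thus contains Theorem~1 of \citet{BHJ26} and proves their conjecture on thinner tails. It also reaches some thicker tails, such as $F(x)=\Theta(x\log(1/x))$. The impossibility does not, however, extend to all signals that are inefficient under full disclosure.

\begin{corollary}\label{cor:example}
There is a symmetric signal distribution, with a smooth positive density on $(0,1)$, for which learning is inefficient under full disclosure with any finite budget, but efficient under some disclosure policy without transfers.
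\end{corollary}

Under full disclosure, cutoffs drift through all small values, including those at which $F(c)/c$ is low and evidence is expensive. By garbling the history, the planner can hold selected agents at the cutoffs where evidence is cheap.

\subsection*{The Number of Mistakes}
When the series diverges, its rate of divergence measures the unavoidable loss.

\begin{theorem}\label{thm:rate}
Suppose that signals are symmetric or that $\EE|\log\frac{q_t}{1-q_t}|<\infty$.
\begin{enumerate}[(i)]
\item For every cap schedule there is $C<\infty$ such that every intervention respecting the caps has $M_T\geq S_T/C$ for all $T$, and one of them has $M_T\leq CS_T$ for all $T$.
\item There is $C<\infty$ such that every intervention has
\[
M_T\geq\frac{I_h(T)+I_\ell(T)}{C(1+B_T)}\qquad\text{for all }T,
\]
and one without transfers has $M_T\leq C(I_h(T)+I_\ell(T))$ for all $T$.
\end{enumerate}
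\end{theorem}

\citet{BHJ26} also suggest that a finite budget cannot substantially lower the discounted number of mistakes relative to full disclosure, as the discount factor tends to one. For $\alpha>1$, it can.

\begin{corollary}\label{cor:discount}
Suppose that signals are tail-regular with $\alpha>1$, and fix a finite bound on $B_\infty$. As $\beta\to1$, the infimum of $\sum_t\beta^t\PP[a_t\neq\theta]$ over interventions is $\Theta(\log\frac1{1-\beta})$. Under full disclosure without transfers, this sum is at least a positive constant times $(1-\beta)^{-(1-1/\alpha)}$.
\end{corollary}

\subsection*{Size and Frequency of Offers}
Our last result sharpens the theorem of \citet{BHJ26} within their class of signals. Let $N_t(s)=\#\{i\leq t:\sigma_i>s\}$ count the offers larger than $s$.

\begin{theorem}\label{thm:regular}
Suppose that signals are tail-regular with $\alpha\geq1$.
\begin{enumerate}[(i)]
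\item If learning is efficient, then almost surely
\[
(1-\sigma_t^*)(\log t)^\alpha\to0\qquad\text{and}\qquad\frac{N_t(s)}{(\log t)^{1+\alpha}}\to\infty\quad\text{for every }s\in[0,1).
\]
\item Fix a cap schedule and a nondecreasing sequence $b_t\geq1$. Efficiency can be achieved while respecting the caps and keeping $B_t\leq b_t$ for all $t$ if and only if
\begin{equation}\label{eq:regular}
\sum_{t\geq1}\frac1t\Big(1-\bar\sigma_t+\frac{\log t}{b_t}\Big)^{1/\alpha}<\infty.
\end{equation}
\end{enumerate}
\end{theorem}

For every $\eps>0$, condition \eqref{eq:regular} holds when $1-\bar\sigma_t=(\log t)^{-\alpha-\eps}$ and $b_t=(\log t)^{1+\alpha+\eps}$ for large $t$. With uniform private beliefs, for instance, a budget of order $(\log t)^2$ is too small, while one of order $(\log t)^{2+\eps}$ is enough.

\section{Analysis}

This section states the lemmas behind the lower bounds and the construction. Complete proofs are in the Appendix. We work in state $h$, since relabeling covers state $\ell$.

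\subsection{Planner's Belief Dynamics}
Let $y_t=\log\frac{\pi_t}{1-\pi_t}$, and let $J_t=(y_{t+1}-y_t)^+$ be its upward movement. Messages tell the planner nothing new about the state, so
\begin{equation}\label{eq:update}
y_{t+1}-y_t=\log\frac{1-u_t^h}{1-u_t^\ell}\ \text{ if }a_t=h,\qquad
y_{t+1}-y_t=\log\frac{u_t^h}{u_t^\ell}\ \text{ if }a_t=\ell.
\end{equation}
Since $u_t^h\leq u_t^\ell$, only action $h$ can raise the belief. If $c_t\leq1/2$, then $1-u_t^\ell\geq\kappa$. Using $-\log(1-u)\leq u/(1-u)$ and the definition of $\kappa$, we obtain
\begin{equation}\label{eq:cases}
c_t\leq\tfrac12\ \Longrightarrow\ J_t\leq u_t^\ell/\kappa,\qquad\qquad
c_t>\tfrac12\ \Longrightarrow\ u_t^h\geq\kappa.
\end{equation}

\subsection{Agent's Mistake Probability}
We collect the costs incurred at time $t$ in
\[
X_t=u_t^h+2(1-\nu_t)+(1-\pi_t)+t^{-2}.
\]
The next lemma shows that mistakes control these costs, and that these costs cover the price of the evidence obtained. Its first part is a variant of Lemma~1 of \citet{BHJ26}.

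\begin{lemma}\label{lem:cost}
Under every intervention, $M_1\geq\kappa/2$ and, for all $t$,
\[
\EE_h[X_t]\leq\frac8\kappa\,\PP[a_t\neq\theta]+t^{-2},\qquad
\Gamma_h(1-\sigma_t,t^{-2})\,u_t^\ell\leq X_t.
\]
\end{lemma}

\subsection{Required Belief Growth}
The following inequality expresses the need for $y_t$ to keep pace with $\log t$. It holds path by path, so the weights may depend on the entire path.

\begin{lemma}\label{lem:growth}
Let $(\gamma_t)$ be a nonincreasing sequence in $[0,3]$, and let $\Phi(z)=\int_0^z\gamma_{\lfloor e^{2v}\rfloor}\,dv$. For every $T$,
\[
\sum_{t\leq T}\frac{\gamma_t}{t}\leq36\sum_{t\leq T}(1-\pi_t)+4\sum_{t\leq T}\min\{\gamma_{t^2}J_t,\ \Phi(J_t)\}.
\]
\end{lemma}

\subsection{Implementing the Benchmark}
Fix a cap schedule and write $\delta_t=1-\bar\sigma_t$. \emph{Block $k$} consists of the agents $2^k\leq t<2^{k+1}$. A \emph{test plan for $h$} specifies, for all large $k$, a cutoff $x_k\in[2^{-k},1/2)$ that is not an atom of $F$ and an integer $n_k\leq2^{k-1}$ such that
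\begin{equation}\label{eq:plan}
n_k\Big(\sqrt{F_\ell(x_k)}-\sqrt{F_h(x_k)}\Big)^2\geq3.
\end{equation}
Its \emph{cost} in block $k$ is $z_k=n_k(F_h(x_k)+\delta_{2^k}x_k+2^{-k})$. Test plans for $\ell$ are defined by relabeling, and superscripts distinguish the two plans.

\begin{lemma}\label{lem:implement}
Fix test plans for both states. For every sufficiently large $K$, there is an intervention with simple offers that respects the caps, offers nothing before block $K$, and satisfies the following in each block $k\geq K$. The expected number of mistakes is at most $z_k^h+z_k^\ell+2^{-k}$, expected payments are at most $z_k^h+z_k^\ell$, and at most $n_k^h+n_k^\ell$ agents receive a nonzero offer.
\end{lemma}

At the start of each block, the planner guesses the state. Most agents are simply told his guess. A few receive a noisy version of it, with just enough noise that the permitted subsidy induces the planned cutoff. Their actions shrink the bound on his error by a factor of four, while the next block is only twice as long. Plans of this kind attain the benchmark price.

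\begin{lemma}\label{lem:plan}
For each state $\theta$, there are $C<\infty$ and a test plan with $z_k^\theta\leq C\,\Gamma_\theta(\delta_{2^k},2^{-k})$ for all large $k$.
\end{lemma}

\subsection{Proof Sketch of Theorems \ref{thm:path} and \ref{thm:test}}
If learning is efficient, Lemma~\ref{lem:cost} makes $\sum_tX_t$ finite almost surely. By \eqref{eq:cases}, only finitely many agents then have a cutoff above $1/2$. Only these agents can cause large upward jumps, so the size of such jumps is irrelevant and no regularity is needed. Every other upward movement, weighted by its price, is at most $X_t/\kappa$. Lemma~\ref{lem:growth} then gives Theorem~\ref{thm:path}. Conversely, Lemmas~\ref{lem:implement} and~\ref{lem:plan} bound the mistakes in each block by a multiple of the current prices, and summing over blocks gives Theorem~\ref{thm:test}.

\section{Conclusions}

A static price of evidence determines whether a planner can make learning efficient. For this purpose, a finite budget adds nothing to disclosure, and disclosure replaces each tail of the belief distribution with its concave majorant. To go further, offers must approach the payoff from a correct action, at a speed that our test identifies.

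Some questions remain. We do not identify the constants in Theorem~\ref{thm:rate}. Its lower bounds also leave out asymmetric signals whose log-likelihood ratio is not integrable, although Theorems~\ref{thm:path} and~\ref{thm:test} cover them. Finally, our construction uses private messages, and it would be interesting to know what a planner can achieve when every message is seen by all later agents.

\appendix
\section*{Appendix: Omitted Proofs}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Throughout, $C$ and $\eta$ denote positive finite constants that do not depend on time and may differ between occurrences.

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:price}}]
Take $\theta=h$, so that $G_h=F$. The majorant $\widehat F$ is concave, nonnegative, and nondecreasing. Hence
\[
F_\ell(c)\leq2\widehat F(c)\leq2\widehat F(\eps)\,\frac{c+\eps}{\eps}.
\]
The numerator in \eqref{eq:price} is at least $\delta(c+\eps)$, which gives the lower bound on $\Gamma=\Gamma_h(\delta,\eps)$. Conversely, \eqref{eq:basic} and \eqref{eq:price} give $F(c)\leq(3c+\eps)/\Gamma$ for all $c$. The right side is affine in $c$, so it also dominates $\widehat F$. Setting $c=\eps$ gives the upper bound.

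On $[\frac1{t+1},\frac1t]$ we have $\frac{t}{t+1}\widehat F(1/t)\leq\widehat F\leq\widehat F(1/t)$, and therefore
\[
\frac1{2t^2\widehat F(1/t)}\leq\int_{1/(t+1)}^{1/t}\frac{dx}{\widehat F(x)}\leq\frac1{t^2\widehat F(1/t)}.
\]
Summing over $t\leq T$ yields the second pair of inequalities.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:cost}}]
Whatever the cutoff, either $u_t^h\geq\kappa$ or $1-u_t^\ell\geq\kappa$. Thus
\[
\PP[a_t\neq\theta\mid m_t]=\nu_tu_t^h+(1-\nu_t)(1-u_t^\ell)\geq\kappa\min\{\nu_t,1-\nu_t\}.
\]
Since $\nu_1=1/2$, we get $M_1\geq\kappa/2$. Jensen's inequality and $\nu_t=\EE[\pi_t\mid m_t]$ give
\[
\EE_h[1-\pi_t]=2\EE[\pi_t(1-\pi_t)]\leq2\EE[\nu_t(1-\nu_t)]=\EE_h[1-\nu_t],
\]
and the previous display bounds $2\EE[\nu_t(1-\nu_t)]$ by $\frac2\kappa\PP[a_t\neq\theta]$. Also $\EE_h[u_t^h]\leq2\PP[a_t\neq\theta]$. Adding these estimates proves the bound on $\EE_h[X_t]$.

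Let $\Gamma=\Gamma_h(1-\sigma_t,t^{-2})$. For every $c$, we have $\Gamma F_\ell(c)\leq F_h(c)+(1-\sigma_t)c+t^{-2}$. This inequality passes to left limits, so \eqref{eq:u} gives $\Gamma u_t^\ell\leq u_t^h+(1-\sigma_t)c_t+t^{-2}$. By \eqref{eq:cutoff}, the right side is at most $X_t$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:growth}}]
The function $\Phi$ is nondecreasing, concave, and $3$-Lipschitz, with $\Phi(0)=0$. Put $V_t=\Phi(\max\{y_t,\log t\})$. Then $V_1=0$ and
\[
V_{T+1}\geq\Phi\big(\tfrac12\log(T+1)\big)=\frac12\sum_{t\leq T}\gamma_t\log\frac{t+1}t\geq\frac14\sum_{t\leq T}\frac{\gamma_t}t.
\]
Fix $t$ and let $z=\max\{y_t,\log(t+1)\}$. The difference $\Phi(z)-V_t$ is at most $3/t$. It vanishes unless $y_t<\log(t+1)$, in which case $1-\pi_t>1/(t+2)\geq1/(3t)$. Hence $\Phi(z)-V_t\leq9(1-\pi_t)$. Next, by concavity and $z\geq\log t\geq0$,
\[
V_{t+1}-\Phi(z)\leq\Phi(z+J_t)-\Phi(z)\leq\min\{\gamma_{t^2}J_t,\ \Phi(J_t)\}.
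\]
Add the two bounds and sum over $t\leq T$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:path}}]
Suppose that learning is efficient. By Lemma~\ref{lem:cost}, $\sum_tX_t<\infty$ holds $\PP_h$-almost surely. Fix a path on which this holds and every $y_t$ is finite. Let $\gamma_t=\Gamma_h(1-\sigma_t^*,1/t)$, a nonincreasing sequence in $[0,3]$. Since $\sigma_{t^2}^*\geq\sigma_t$, we have $\gamma_{t^2}\leq\Gamma_h(1-\sigma_t,t^{-2})$.

Because $u_t^h\leq X_t\to0$, \eqref{eq:cases} implies $c_t\leq1/2$ for all large $t$. For these $t$, \eqref{eq:cases} and Lemma~\ref{lem:cost} give
\[
\gamma_{t^2}J_t\leq\gamma_{t^2}u_t^\ell/\kappa\leq X_t/\kappa.
\]
The finitely many earlier terms are finite, so $\sum_t\gamma_{t^2}J_t<\infty$. Also $\sum_t(1-\pi_t)\leq\sum_tX_t<\infty$. Lemma~\ref{lem:growth} now yields $\sum_t\gamma_t/t<\infty$. Relabeling gives the claim for state $\ell$.
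\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:implement}}]
Let $\rho_k=\EE_h[\exp(-y_{2^k}/2)]$. We build the intervention block by block, maintaining $\rho_k\leq4^{-k}$ for $k\geq K$. By \eqref{eq:update} and the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:hell}
\begin{aligned}
\EE_h\big[e^{-(y_{t+1}-y_t)/2}\mid\HH_t,m_t\big]&=\sqrt{u_t^hu_t^\ell}+\sqrt{(1-u_t^h)(1-u_t^\ell)}\\
&\leq1-\tfrac12\Big(\sqrt{u_t^\ell}-\sqrt{u_t^h}\Big)^2.
\end{aligned}
\end{equation}
The sum of square roots is invariant under relabeling, so the relabeled bound holds as well.

\emph{Initial phase.} Before block $K$, the planner discloses nothing and offers nothing. Then $c_t=1/2$ and, under any tie-breaking rule, $u_t^\ell-u_t^h=d$, where $d=F_\ell(1/2)-F_h(1/2)>0$. By \eqref{eq:hell}, $\rho_K\leq(1-d^2/8)^{2^K-1}$. This is at most $4^{-K}$ for all large $K$.

\emph{Messages in block $k$.} Suppose that $\rho_k\leq4^{-k}$. The planner's guess is $g=h$ if $y_{2^k}\geq0$ and $g=\ell$ otherwise. Let $e_\theta=\PP_\theta[g\neq\theta]$. Since $e^{-y_t}$ is the density of $\PP_\ell$ with respect to $\PP_h$ on $\HH_t$,
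\[
e_h+e_\ell=\EE_h[\min\{1,\exp(-y_{2^k})\}]\leq\rho_k\leq4^{-k}.
\]
Designate the first $n_k^h$ agents of the block for $h$ and the next $n_k^\ell$ for $\ell$. We describe how an agent designated for $h$ is treated. The other case is its relabeling.

Write $x=x_k^h$, $o=x/(1-x)$, and $\bar s=\bar\sigma_{2^k}$. Then $2^{-k}\leq o<1$. Set
\[
r=\max\Big\{o\,\frac{1-\bar s}{1+\bar s},\ 2^{-k}\Big\}\leq2\delta_{2^k}x+2^{-k}.
\]
Since $o\frac{1-\bar s}{1+\bar s}\leq r\leq o$, there is $s\in[0,\bar s]$ with $r\frac{1+s}{1-s}=o$. The agent receives the message ``test'' with probability one if $g=h$. If $g=\ell$, she receives it with probability $\xi$, by an independent draw. Given this message, the odds of $\ell$ against $h$ are
\[
\frac{\PP_\ell[\text{test}]}{\PP_h[\text{test}]}=\frac{e_\ell+\xi(1-e_\ell)}{1-e_h+\xi e_h}.
\]
This ratio is at most $4^{-k}/(1-4^{-k})\leq2^{-k}$ at $\xi=0$, and equals one at $\xi=1$. Choose $\xi$ so that it equals $r$. The message ``test'' comes with an offer of $s$ for action $\ell$, which respects the caps because they are nondecreasing. By \eqref{eq:cutoff}, the agent's cutoff has odds $r\frac{1+s}{1-s}=o$, so it equals $x$. Every agent who does not receive a test message is told $g$ and offered nothing.

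\emph{Mistakes and payments.} An agent who is told $g$ and offered nothing minimizes her mistake probability and could copy $g$. The expected number of mistakes by such agents is thus at most $2^k\PP[g\neq\theta]\leq2^{-k}$. For an agent designated for $h$, the probability of being tested and erring, and the probability of being paid, are each at most
\[
\tfrac12F_h(x)+\tfrac12\PP_\ell[\text{test}]\leq\tfrac12\big(F_h(x)+r\big)\leq F_h(x)+\delta_{2^k}x+2^{-k}.
\]
Each payment is less than one. Summing over designated agents gives the stated bounds.

\emph{Induction step.} Condition on $\HH_{2^k}$, which determines $g$. Every agent designated for $g$ is tested with certainty, and the factor in \eqref{eq:hell} is at most one for every other agent. Iterating \eqref{eq:hell} through the block and using \eqref{eq:plan}, we obtain $\rho_{k+1}\leq e^{-3/2}\rho_k\leq4^{-(k+1)}$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:plan}}]
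Take $\theta=h$. Write $p_k=\Gamma_h(\delta_{2^k},2^{-k})$ and $R_k(x)=F_h(x)+\delta_{2^k}x+2^{-k}$. The sequence $(p_k)$ is nonincreasing.

Suppose first that its limit is positive. Choose a non-atom $x<1/2$ with $F(x)>0$. By \eqref{eq:basic}, $F_h(x)<F_\ell(x)$. Thus $x_k=x$ and a large constant $n_k=n$ form a test plan, and $z_k\leq3n\leq Cp_k$.

Suppose next that $p_k\to0$, and let $k$ be so large that $9p_k<\min\{\kappa,1/4\}$. Choose $x$ with $R_k(x)\leq2p_kF_\ell(x)$. If $x<2^{-k}$, replace it by $2^{-k}$. This does not lower $F_\ell$, and it multiplies $R_k$ by at most four, since $R_k(2^{-k})\leq4\cdot2^{-k}$. We now have $x\geq2^{-k}$ and $R_k(x)\leq8p_kF_\ell(x)$. As $F_h(1/2)\geq\kappa$, this forces $x<1/2$. By right-continuity, there is a non-atom $x_k\in[x,1/2)$ with
\[
R_k(x_k)\leq9p_kF_\ell(x_k).
\]
In particular $F_h(x_k)\leq F_\ell(x_k)/4$, so \eqref{eq:plan} holds with $n_k=\lceil12/F_\ell(x_k)\rceil\leq13/F_\ell(x_k)$. The cost is $z_k=n_kR_k(x_k)\leq117p_k$. Finally, $n_k2^{-k}\leq z_k\to0$, so $n_k\leq2^{k-1}$ for large $k$.
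\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:test}}]
If an intervention respects the caps, then $\sigma_t^*\leq\bar\sigma_t$. Necessity follows from Theorem~\ref{thm:path} and the monotonicity of the prices.

For sufficiency, let $\gamma_t=\Gamma_h(\delta_t,1/t)+\Gamma_\ell(\delta_t,1/t)$. Since this sequence is nonincreasing, $\gamma_{2^k}\leq2\sum_{2^{k-1}<t\leq2^k}\gamma_t/t$. Apply Lemma~\ref{lem:implement} to the plans of Lemma~\ref{lem:plan}. Using $S_T\geq S_1\geq2$, we get
\begin{equation}\label{eq:upper}
M_T\leq2^K+\sum_{k\geq K:\,2^k\leq T}\big(C\gamma_{2^k}+2^{-k}\big)\leq C_KS_T\qquad\text{for all }T,
\end{equation}
where $C_K$ does not depend on $T$. This holds whether or not $S_\infty$ is finite. If it is finite, learning is efficient. Expenditure is then at most $C\sum_{k\geq K}\gamma_{2^k}$ with $C$ independent of $K$, which tends to zero as $K\to\infty$.
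\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:budget}}]
Suppose that learning is efficient and $\PP_\theta[\limsup_t\sigma_t<1]>0$. Since every $\sigma_t$ is below one, $\delta=1-\sup_t\sigma_t$ is positive on this event. Theorem~\ref{thm:path} then gives $\sum_t\Gamma_\theta(\delta,1/t)/t<\infty$ for some $\delta>0$, and Lemma~\ref{lem:price} gives $I_\theta(\infty)<\infty$. This proves the last assertion. A finite budget implies $\sigma_t\to0$ almost surely, so (i) implies (iii). Lemma~\ref{lem:price} and Theorem~\ref{thm:test}, with zero caps and simple offers, show that (iii) implies (ii). Clearly (ii) implies (i).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:example}}]
Let $x_n=2^{-2^n}$, so that $x_{n+1}=x_n^2$ and $\sum_{n\geq1}x_n<1/3$. For each $n\geq2$, place mass $\sqrt{x_n}=x_{n-1}$ on $(x_n/2,x_n)$ with a smooth compactly supported density, and add its mirror image about $1/2$. Spread the remaining mass uniformly on $[0,1]$. The resulting $F$ has mean $1/2$, so the formulas $dF_h=2q\,dF$ and $dF_\ell=2(1-q)\,dF$ define a symmetric signal distribution.

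Since $F(x_n)\geq\sqrt{x_n}$, concavity gives $\widehat F(x)\geq x/\sqrt{x_n}$ for $x\leq x_n$. Hence
\[
\int_0^{x_2}\frac{dx}{\widehat F(x)}\leq\sum_{n\geq2}\sqrt{x_n}\,\log\frac1{x_n}<\infty,
\]
and Corollary~\ref{cor:budget} provides an efficient policy without transfers. On the other hand, $F(x_n/2)\leq x_n/2+\sum_{i\geq n}x_i\leq3x_n$. Each of the disjoint intervals $[x_n/4,x_n/2]$ thus contributes at least $1/12$ to $\int_0^1dx/F(x)$, so this integral diverges at zero.

Now suppose that learning is efficient under full disclosure with a finite budget. We adapt the integral comparison of \citet{RV19}. Let $o_t=e^{-y_t}>0$. On $\PP_h$-almost every path, $\sum_to_t<\infty$ by Lemma~\ref{lem:cost}, and eventually $a_t=h$ and $\sigma_t\leq1/2$. For large $t$, \eqref{eq:cutoff} then gives $c_t\leq4o_t$, and \eqref{eq:update} gives
\[
o_t/2\leq o_t\big(1-F_\ell(4o_t)\big)\leq o_{t+1}\leq o_t.
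\]
It follows that
\[
\int_{o_{t+1}}^{o_t}\frac{dx}{F_\ell(8x)}\leq\frac{o_t-o_{t+1}}{F_\ell(4o_t)}\leq o_t.
\]
Summing over large $t$ shows that $1/F_\ell$ is integrable at zero. By \eqref{eq:basic}, so is $1/F$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:rate}}]
The upper bounds follow from \eqref{eq:upper} and, for (ii), from Lemma~\ref{lem:price} with zero caps. For the lower bounds, we show that every intervention and every cap schedule satisfy
\begin{equation}\label{eq:lower}
S_T\leq C\Big(M_T+\sum_{t\leq T}\PP[\sigma_t>\bar\sigma_t]\Big),
\end{equation}
where $C$ depends only on the signal distribution. This gives (i) directly. For (ii), take $\bar\sigma_t=1/2$. The last sum is then at most $2B_T$, and the claim follows from Lemma~\ref{lem:price} and $M_T\geq\kappa/2$.

Let $\gamma_t=\Gamma_h(1-\bar\sigma_t,1/t)$, let $\Phi$ be as in Lemma~\ref{lem:growth}, and put $Y_t=\min\{\gamma_{t^2}J_t,\Phi(J_t)\}$. We claim that
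\begin{equation}\label{eq:Y}
\EE_h[Y_t\mid\HH_t,m_t]\leq C\big(X_t+\mathbf 1\{\sigma_t>\bar\sigma_t\}\big).
\end{equation}
If $c_t\leq1/2$, then \eqref{eq:cases} gives $Y_t\leq\gamma_{t^2}u_t^\ell/\kappa$. This is always at most $3/\kappa$. By Lemma~\ref{lem:cost}, it is at most $X_t/\kappa$ when $\sigma_t\leq\bar\sigma_t$.

If $c_t>1/2$, then $X_t\geq\kappa$, so it suffices to bound the left side of \eqref{eq:Y} by a constant. Condition on $(\HH_t,m_t)$, and let $A=\{a_t=h\}$ and $w=\PP_h[A]$. We may assume $w>0$. Write $\PP_\ell[A]=we^{-j}$ with $j\geq0$. The left side of \eqref{eq:Y} is at most $w\Phi(j)$.

If the private log-likelihood ratio is integrable, Jensen's inequality gives
\[
j=-\log\EE_h\Big[\frac{1-q_t}{q_t}\,\Big|\,A\Big]\leq\EE_h\Big[\log\frac{q_t}{1-q_t}\,\Big|\,A\Big].
\]
Thus $w\Phi(j)\leq3wj\leq3\EE_h|\log\frac{q_t}{1-q_t}|$.

If signals are symmetric, let $x=\min\{1,2e^{-j}\}$. When $x<1$, the likelihood ratio $q_t/(1-q_t)$ is at most $e^j/2$ on $\{q_t<1-x\}$. When $x=1$, that event is empty. In both cases $\PP_h[A,\ q_t<1-x]\leq w/2$, and so $F_\ell(x)=\PP_h[q_t\geq1-x]\geq w/2$. Using the cutoff $x$ in \eqref{eq:price} gives $\gamma_n\leq(12e^{-j}+2/n)/w$ for every $n$. Since $\lfloor e^{2v}\rfloor\geq e^{2v}/2$,
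\[
w\Phi(j)\leq\int_0^j\big(12e^{-j}+4e^{-2v}\big)\,dv\leq\frac{12}e+2.
\]
This proves \eqref{eq:Y}.

Take $\PP_h$-expectations in Lemma~\ref{lem:growth}, and apply \eqref{eq:Y} and Lemma~\ref{lem:cost}. The term $\sum_tt^{-2}$ is absorbed because $M_T\geq\kappa/2$. This bounds the part of $S_T$ that involves $\Gamma_h$. Relabeling bounds the other part, which proves \eqref{eq:lower}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:discount}}]
Here $x\leq\widehat F(x)\leq Cx$, so $I_\theta(T)=\Theta(\log(T+1))$. The first claim follows from Theorem~\ref{thm:rate}(ii) and the identity $\sum_t\beta^t\PP[a_t\neq\theta]=(1-\beta)\sum_T\beta^TM_T$.

For the second, we follow the history in which all actions are $h$, as in \citet{HMT18}. Along it, $o_t=e^{-y_t}$ is deterministic and nonincreasing, $o_2<o_1=1$, and $c_t/(1-c_t)=o_t$. By \eqref{eq:basic}, $u_t^h\leq o_tu_t^\ell$. For $t\geq2$, therefore,
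\[
o_t-o_{t+1}=o_t\frac{u_t^\ell-u_t^h}{1-u_t^h}\geq(1-o_t)o_tu_t^\ell\geq(1-o_2)u_t^h.
\]
Hence $\sum_tu_t^h<\infty$. Each $u_t^h$ is below one, so $P=\prod_t(1-u_t^h)>0$.

Moreover, $o_{t+1}\geq o_t(1-u_t^\ell)$ with $u_t^\ell\leq\min\{1-\kappa,Co_t^\alpha\}$. This gives $o_{t+1}^{-\alpha}\leq o_t^{-\alpha}+C$, and so $o_{t+1}\geq\eta t^{-1/\alpha}$. Consequently,
\[
\PP_\ell[a_t=h]\geq\PP_\ell[a_1=\dots=a_t=h]\geq Po_{t+1}\geq P\eta t^{-1/\alpha}.
\]
Summing with weights $\beta^t$ completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:regular}}]
Let $p=1+1/\alpha$, and choose $D\geq1$ such that $c^\alpha/D\leq F_\ell(c)\leq Dc^\alpha$ on $[0,1]$. Grouping terms into blocks and using monotonicity, we see that \eqref{eq:regular} is equivalent to
\begin{equation}\label{eq:two}
\sum_{k\geq1}(1-\bar\sigma_{2^k})^{1/\alpha}<\infty\qquad\text{and}\qquad\sum_{k\geq1}(k/b_{2^k})^{1/\alpha}<\infty.
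\end{equation}

\emph{Step 1: the size of offers.} Consider a rule that maps the private belief, possibly at random, to an action, and that picks $\ell$ with probability $u^\theta$ in state $\theta$. Let $x=(u^\ell/(2D))^{1/\alpha}$. Then $F_\ell(x)\leq u^\ell/2$, while $dF_h/dF_\ell\geq x$ on $(x,1)$. Hence
\begin{equation}\label{eq:power}
u^h\geq xu^\ell/2=\eta\,(u^\ell)^p.
\end{equation}
Given a cutoff $c>0$, let $v=F_\ell(c)^{1/\alpha}$. By \eqref{eq:power} and $c\geq D^{-1/\alpha}v$, the ratio in \eqref{eq:price} is at least $\eta(v+\delta v^{1-\alpha})$. Since $\alpha\geq1$, one of the two terms in parentheses is at least $\delta^{1/\alpha}$. Thus $\Gamma_\theta(\delta,\eps)\geq\eta\delta^{1/\alpha}$.

Suppose that learning is efficient. Theorem~\ref{thm:path} then gives
\begin{equation}\label{eq:size}
\sum_t\frac{(1-\sigma_t^*)^{1/\alpha}}t<\infty\qquad\text{almost surely}.
\end{equation}
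The sum over $\sqrt T\leq t\leq T$ tends to zero, and for large $T$ it is at least $\eta(1-\sigma_T^*)^{1/\alpha}\log T$. This proves the first limit in (i).

\emph{Step 2: the number of offers.} Continue to assume efficiency. By symmetry, we may work in state $h$, on a path with $\sum_tX_t<\infty$ and every $y_t$ finite. Fix $s<1$ and write $N_t=N_t(s)$. As in the proof of Theorem~\ref{thm:path}, $J_t\leq u_t^\ell/\kappa$ for large $t$. Lemma~\ref{lem:growth} with $\gamma_t=1$ therefore gives $\sum_{t\leq T}u_t^\ell\geq\eta\log T$ for large $T$.

When $\sigma_t\leq s$, \eqref{eq:cutoff} gives $u_t^\ell\leq Dc_t\leq DX_t/(1-s)$. These times contribute only a finite amount to the sum. Let $v_1,v_2,\ldots$ be the values of $u_t^\ell$ at the remaining times, in order, and let $U_n=v_1+\dots+v_n$. Then there is $k_1\geq1$ such that
\[
U_{N_{2^k}}\geq\eta k\qquad\text{for all }k\geq k_1.
\]
By \eqref{eq:power}, $\sum_nv_n^p<\infty$. Hardy's inequality \citep[Theorem~326]{HLP52} states that $\sum_n(U_n/n)^p\leq(\frac p{p-1})^p\sum_nv_n^p$ for $p>1$ and nonnegative $v_n$. If $k\geq k_1$ and $N_{2^k}\leq n$, then $k\leq U_n/\eta$. Using $\sum_{n\geq N}n^{-p}\geq N^{-1/\alpha}$, we conclude that
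\begin{equation}\label{eq:count}
\sum_{k\geq k_1}\Big(\frac k{N_{2^k}}\Big)^{1/\alpha}
\leq\sum_nn^{-p}\sum_{k\geq k_1:\,N_{2^k}\leq n}k^{1/\alpha}
\leq\sum_n\Big(\frac{U_n}{\eta n}\Big)^p<\infty.
\end{equation}
The terms with $K/2\leq k\leq K$ sum to at least a constant times $(K^{1+\alpha}/N_{2^K})^{1/\alpha}$, so this quantity tends to zero. Since $N_t$ is nondecreasing, the second limit in (i) follows.

\emph{Step 3: necessity in (ii).} The first condition in \eqref{eq:two} follows from \eqref{eq:size}. For the second, take $s=1/2$, so that $\EE[N_t]\leq2b_t$. By \eqref{eq:count}, there are a constant $L$ and an event $A$ with $\PP[A]\geq1/2$ on which $\sum_{k\geq1}(k/(1+N_{2^k}))^{1/\alpha}\leq L$. We have $\EE[1+N_t\mid A]\leq5b_t$. Jensen's inequality, conditional on $A$, gives $\sum_k(k/(5b_{2^k}))^{1/\alpha}\leq L$.

\emph{Step 4: sufficiency in (ii).} Assume \eqref{eq:two}. Let $w_k=(k/b_{2^k})^{1/\alpha}$ and $\bar w_k=\sup_{j\geq k}w_j$. For $j/2\leq i\leq j$ we have $w_i\geq w_j/2$, so $w_j\leq4\sum_{j/2\leq i\leq j}w_i/i$. Hence $\bar w_k\leq4\sum_{i\geq k/2}w_i/i$, and $\sum_k\bar w_k\leq8\sum_iw_i<\infty$. Put
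\[
\zeta_k=\delta_{2^k}^{1/\alpha}+(26D)^{1/\alpha}\bar w_k+k^{-2},
\]
which is summable. For large $k$, choose a non-atom $x_k\in[\zeta_k,2\zeta_k]$ and set $n_k=\lceil12/F_\ell(x_k)\rceil$. Then
\[
n_k\leq13/F_\ell(x_k)\leq13Dx_k^{-\alpha}\leq13Dk^{2\alpha}.
\]
Since $x_k\to0$, \eqref{eq:basic} gives $F_h(x_k)\leq F_\ell(x_k)/4$ for large $k$. Thus $(x_k,n_k)$ is a test plan, and by symmetry it serves for both states. As $\delta_{2^k}\leq x_k^\alpha$, its cost satisfies
\[
z_k\leq26x_k+13Dx_k+13Dk^{2\alpha}2^{-k},
\]
which is summable. The intervention of Lemma~\ref{lem:implement} therefore respects the caps and makes learning efficient.

It remains to check the budget. For $K\leq j\leq k$ we have $\bar w_j\geq w_k$, so
\[
n_j\leq\frac{13D}{26D\,w_k^\alpha}=\frac{b_{2^k}}{2k}.
\]
If $t$ lies in block $k\geq K$, then $B_t\leq2\sum_{j=K}^kn_j\leq b_{2^k}\leq b_t$. Before block $K$, the budget is zero.
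\end{proof}

\begin{thebibliography}{99}

\bibitem[Arieli et~al.(2025)]{ABMPT25}
Arieli, I., Y.~Babichenko, S.~M\"uller, F.~Pourbabaee, and O.~Tamuz (2025).
The hazards and benefits of condescension in social learning.
\emph{Theoretical Economics} 20. arXiv:2301.11237.

\bibitem[Banerjee(1992)]{Bane92}
Banerjee, A.~V. (1992).
A simple model of herd behavior.
\emph{Quarterly Journal of Economics} 107, 797--817.

\bibitem[Bikhchandani et~al.(1992)]{BHW92}
Bikhchandani, S., D.~Hirshleifer, and I.~Welch (1992).
A theory of fads, fashion, custom, and cultural change as informational cascades.
\emph{Journal of Political Economy} 100, 992--1026.

\bibitem[Brandl et~al.(2026)]{BHJ26}
Brandl, F., W.~Huang, and A.~Jain (2026).
On the inefficiency of social learning.
arXiv:2602.08812.

\bibitem[Che and H\"orner(2018)]{CH18}
Che, Y.-K. and J.~H\"orner (2018).
Recommender systems as mechanisms for social learning.
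\emph{Quarterly Journal of Economics} 133, 871--925.

\bibitem[Hann-Caruthers et~al.(2018)]{HMT18}
Hann-Caruthers, W., V.~V. Martynov, and O.~Tamuz (2018).
The speed of sequential asymptotic learning.
\emph{Journal of Economic Theory} 173, 383--409.

\bibitem[Hardy et~al.(1952)]{HLP52}
Hardy, G.~H., J.~E. Littlewood, and G.~P\'olya (1952).
\emph{Inequalities}, 2nd ed. Cambridge University Press.

\bibitem[Kamenica and Gentzkow(2011)]{KG11}
Kamenica, E. and M.~Gentzkow (2011).
Bayesian persuasion.
\emph{American Economic Review} 101, 2590--2615.

\bibitem[Koh and Li(2026)]{KL26}
Koh, A. and R.~Li (2026).
Balanced social learning.
arXiv:2610.25814.

\bibitem[Kremer et~al.(2014)]{KMP14}
Kremer, I., Y.~Mansour, and M.~Perry (2014).
Implementing the ``wisdom of the crowd.''
\emph{Journal of Political Economy} 122, 988--1012.

\bibitem[Peres et~al.(2017)]{PRSS20}
Peres, Y., M.~Z. R\'acz, A.~Sly, and I.~Stuhl (2017).
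How fragile are information cascades?
arXiv:1711.04024.

\bibitem[Rosenberg and Vieille(2019)]{RV19}
Rosenberg, D. and N.~Vieille (2019).
On the efficiency of social learning.
\emph{Econometrica} 87, 2141--2168.

\bibitem[Sgroi(2002)]{Sgroi02}
Sgroi, D. (2002).
Optimizing information in the herd: Guinea pigs, profits, and welfare.
\emph{Games and Economic Behavior} 39, 137--166.

\bibitem[Smith and S{\o}rensen(2000)]{SS00}
Smith, L. and P.~S{\o}rensen (2000).
Pathological outcomes of observational learning.
\emph{Econometrica} 68, 371--398.

\bibitem[Smith et~al.(2021)]{SST21}
Smith, L., P.~S{\o}rensen, and J.~Tian (2021).
Informational herding, optimal experimentation, and contrarianism.
\emph{Review of Economic Studies} 88, 2527--2554.

\end{thebibliography}

\end{document}
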